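\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\wJ}{\widehat{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Koszul relations and the Torelli property]
{Koszul relations and the Torelli property of nodal plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C34, Secondary 14H50, 14J60}

\keywords{syzygy, nodal curve, logarithmic vector fields, Severi variety, Torelli property}

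\begin{abstract}
We show that an irreducible plane curve of degree $d\geq 4$ whose singularities are $n$ nodes, with $0<n<d(d-2)/4$, is determined by its bundle of logarithmic vector fields. This bound is optimal for every even $d$, and it has a version for arbitrary singularities. The conjecture of Dimca and Sernesi that all irreducible nodal curves have this Torelli property fails in every degree $d\geq 4$. For $d\geq 12$ and any number of nodes, the bundle does distinguish a general irreducible nodal curve from all other nodal curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $C:f=0$ be a reduced curve of degree $d\geq 4$ in the complex projective plane, and let $T\langle C\rangle$ be the rank two bundle of vector fields tangent to $C$. The Torelli problem of Dolgachev and Kapranov \cite{DK} asks whether this bundle determines $C$. For smooth curves, Ueda and Yoshinaga \cite{UY} proved that it does unless $f$ is of Sebastiani-Thom type. Dimca and Sernesi \cite{DS} gave a positive answer for irreducible nodal curves with $0<n<(d-1)/2$ nodes. They conjectured, in their introduction, that all irreducible nodal curves are Torelli, and, in their last section, that the general one is. Dimca \cite[Theorem 1.5]{D2} then allowed arbitrary singularities, under the bound $\tau(C)\leq (d-2)/2$ on the global Tjurina number. The improvement in \cite{D3} concerns higher dimensions and leaves this bound unchanged for curves.

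In the second section we recover the partial derivatives of $f$ as exterior products of Koszul relations. This works whenever $f$ has no other Jacobian relation of degree $d-1$, and gives the criterion in Theorem \ref{criterion}.

The third section contains our main result, Theorem \ref{main}: an irreducible nodal curve with $n$ nodes is Torelli if
\[
0<n<\frac{d(d-2)}{4}.
\]
Thus the linear bounds above are replaced by a quadratic one. Theorem \ref{general} extends this to arbitrary singularities, and Corollary \ref{cusps} spells out the case of nodes and cusps.

In the fourth section we construct one-parameter families of irreducible nodal curves along which $T\langle C\rangle$ is constant. For each even $d$ there is such a family with exactly $d(d-2)/4$ nodes, so {\it our bound is optimal in every even degree}, see Theorem \ref{sharp}. For each $d\geq 4$ there is such a family of rational curves, so {\it the first conjecture of \cite{DS} is false in every degree}, see Theorem \ref{rational}. We do not know the optimal bound when $d$ is odd.

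In the last section we turn to the second conjecture. Theorem \ref{generic} says that a general irreducible nodal curve with $0<n\leq\binom{d-2}{2}$ nodes is Torelli. It also says that, for $d\geq 12$ and every $n$, the map from the Severi variety to the moduli space of bundles is generically injective. This settles the second conjecture, read as in \cite[Section 5]{DS} as a statement on the fibres of that map, for all but finitely many pairs $(d,n)$.

\section{Koszul relations and the Torelli property}

Let $S=\C[x,y,z]$ and $\bx=(x,y,z)$. We write $\nabla f=(f_x,f_y,f_z)=(f_1,f_2,f_3)$ for the gradient of $f$ and $H_f$ for its Hessian matrix. The Jacobian ideal $J_f$ has saturation $\wJ_f$ and associated ideal sheaf $\J_f$. It defines a finite scheme $\Sigma_f$, whose length at a point $p$ is the Tjurina number $\tau_p$ of $(C,p)$. We set $\tau(C)=\sum_p\tau_p$. The graded module of Jacobian relations is
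\[
AR(f)=\{\rho\in S^3 \ : \ \rho\cdot\nabla f=0\}.
\]
As recalled in \cite[Section 3]{DS}, there is an exact sequence
\begin{equation}\label{seq}
0\to T\langle C\rangle\to\OO_{\PP^2}(1)^3\to\J_f(d)\to 0,
\end{equation}
and $AR(f)_k=H^0(T\langle C\rangle(k-1))$. Hence two curves have isomorphic bundles exactly when their graded modules of relations are isomorphic. Comparing Chern classes, they then have the same degree and the same global Tjurina number.

\begin{definition}\label{deftor}
The curve $C$ is {\it Torelli} if the only reduced curve $D\subset\PP^2$ with $T\langle D\rangle\cong T\langle C\rangle$ is $D=C$.
\end{definition}

The {\it Koszul relations} of degree $d-1$ are the cross products $v\times\nabla f$, with $v\in\C^3$. They form a space of dimension $3$, because $f_x,f_y,f_z$ have no common factor. Let $ER(f)$ be the quotient of $AR(f)$ by the submodule they generate. The bundle
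\[
G_f=T\langle C\rangle(d-2)
\]
has $c_1(G_f)=d-1$ and $H^0(G_f)=AR(f)_{d-1}$. By Serre duality $h^0(G_f)=h^2(T\langle C\rangle(-4))$, and so \eqref{seq} gives
\begin{equation}\label{defect}
\dim ER(f)_{d-1}=h^1(\J_f(d-4)).
\end{equation}
This is a special case of \cite[Theorem 1]{D1}.

\begin{thm}\label{criterion}
Let $C:f=0$ be a singular reduced curve of degree $d\geq 4$, with $\tau_p\leq d-2$ for all $p$. If $ER(f)_{d-1}=0$, then $C$ is Torelli.
\end{thm}

As in \cite{UY} and \cite{DS}, we pass first from the bundle to the Jacobian ideal, and then from the ideal to the curve. The theorem follows at once from the next two lemmas.

\begin{lem}\label{step1}
Assume that $ER(f)_{d-1}=0$, and let $D:g=0$ be a reduced curve with $T\langle D\rangle\cong T\langle C\rangle$. Then $J_{g,d-1}\subset J_{f,d-1}$.
\end{lem}

\begin{proof}
Two local sections $\rho,\rho'$ of $G_f$ are orthogonal to $\nabla f$, which vanishes only in codimension two. Therefore
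\[
\rho\times\rho'=[\rho,\rho']\,\nabla f
\]
for a unique local section $[\rho,\rho']$ of $\OO_{\PP^2}(d-1)$. For Koszul relations one has
\[
[v\times\nabla f,\ w\times\nabla f]=\det(v,w,\nabla f),
\]
so their brackets span $J_{f,d-1}$. In particular the bracket $\Lambda^2G_f\to\OO_{\PP^2}(d-1)$ is a nonzero map of line bundles of the same degree, hence an isomorphism. The same facts hold for $g$.

An isomorphism $G_g\to G_f$ therefore preserves brackets up to a nonzero constant. It follows that $J_{g,d-1}$ lies in the span of the brackets of global sections of $G_f$. By assumption this span is $J_{f,d-1}$.
\end{proof}

The second step is known, see \cite[Theorem 1.1]{W} and its predecessors in \cite{UY} and \cite{DS}. Here is a short proof of the form we need.

\begin{lem}\label{step2}
Let $C:f=0$ be a singular reduced curve of degree $d\geq 4$, with $\tau_p\leq d-2$ for all $p$. If $g\in S_d$ satisfies $J_{g,d-1}\subset J_{f,d-1}$, then $g\in\C f$.
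\end{lem}

\begin{proof}
Write $\nabla g=A\nabla f$ with $A$ a constant matrix, and suppose that $A$ is not scalar. The matrix $AH_f=H_g$ is symmetric, that is, $AH_f=H_fA^t$. Hence $P(A)H_f$ is symmetric for every polynomial $P$, and so $P(A)\nabla f$ is a gradient. Looking at the Jordan form of the $3\times 3$ matrix $A$, we can choose $P$ such that $P(A)$ has rank one, say $P(A)=av^t$. Then $(v\cdot\nabla f)\,a$ is a gradient, so $v\cdot\nabla f$ is a constant multiple of $(a\cdot\bx)^{d-1}$. Choosing suitable coordinates with $v=(0,0,1)$ and integrating, we get
\[
f=z^d+f_0(x,y)\qquad\text{or}\qquad f=c\,zx^{d-1}+f_0(x,y),\quad c\in\C.
\]
In the first case a singular point has local equation $z^d+u^e=0$ with $e\geq 2$, and Tjurina number $(d-1)(e-1)\geq d-1$. In the second case $(0:0:1)$ has multiplicity at least $d-1$, and so Tjurina number at least $\binom{d-1}{2}\geq d-1$. Both are excluded. Thus $A$ is scalar and $g\in\C f$.
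\end{proof}

\section{A quadratic bound for the Torelli property}

\begin{thm}\label{main}
Let $C$ be an irreducible nodal curve of degree $d\geq 4$ with $n$ nodes. If $0<n<d(d-2)/4$, then $C$ is Torelli.
\end{thm}

This is the case $\tau_p=1$ of part (ii) of the following statement.

\begin{thm}\label{general}
A singular reduced curve $C$ of degree $d\geq 4$ is Torelli in each of the following cases.

\medskip

\noindent (i) $\tau(C)\leq d-3$.

\medskip

\noindent (ii) $C$ is irreducible, $\tau_p\leq d-2$ for all $p$, and
\begin{equation}\label{bound}
\sum_{p\in\operatorname{Sing}C}\frac{(\tau_p+1)^2}{d-1-\tau_p}<d.
\end{equation}
\end{thm}

By Theorem \ref{criterion}, we have to prove that $ER(f)_{d-1}=0$. In case (i) this vanishing is contained in \cite[Theorem 1.1]{D2}. For irreducible nodal curves it means that the normalization is mapped to $\PP^2$ by a complete linear series. In that setting the number $d(d-2)/4$ is familiar from Castelnuovo's genus bound and from the work of Chiantini and Sernesi \cite{CS}. Our argument uses an unstable rank two bundle, as in \cite{CS}, together with a local estimate of the kind used by Greuel, Lossen and Shustin \cite{GLS}.

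\begin{lem}\label{unstable}
Assume that $ER(f)_{d-1}\neq 0$ and $4\tau(C)<(d-1)^2$. Then there is a subscheme $Z\subset\Sigma_f$, contained in a curve $\Gamma$ of degree $k$, such that
\[
1\leq k<\frac{d-1}{2}\qquad\text{and}\qquad \deg Z\geq k(d-1-k).
\]
\end{lem}

\begin{proof}
Choose $\rho\in AR(f)_{d-1}$ which is not a Koszul relation, and let $K$ be the kernel of
\[
\OO_{\PP^2}^3\oplus\OO_{\PP^2}\to G_f,\qquad(\alpha,\beta)\mapsto\alpha\times\nabla f+\beta\rho .
\]
This is a reflexive sheaf of rank two, hence a vector bundle, and $H^0(K)=0$. The projection $(\alpha,\beta)\mapsto\beta$ gives an exact sequence
\[
0\to\OO_{\PP^2}(1-d)\to K\to\I_Z\to 0
\]
for some subscheme $Z$. The identity $(v\times\rho)\times\nabla f=(v\cdot\nabla f)\rho$ shows that $\J_f\subset\I_Z$, that is, $Z\subset\Sigma_f$. Thus $c_1(K)=1-d$ and $c_2(K)=\deg Z\leq\tau(C)$.

A semistable rank two bundle on $\PP^2$ satisfies $c_1^2\leq 4c_2$, see \cite[Chapter II, Section 1.2]{OSS}. So $K$ is not semistable, and the least integer $k$ with $H^0(K(k))\neq 0$ satisfies $1\leq k<(d-1)/2$. By minimality, a nonzero section $(\alpha,\beta)$ of $K(k)$ has finitely many zeros, whence
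\[
0\leq c_2(K(k))=\deg Z-k(d-1-k).
\]
Finally $\beta\neq 0$ because $k<d-1$, and we take $\Gamma:\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
In both cases $4\tau(C)<(d-1)^2$. This is clear for (i), while \eqref{bound} gives $4\tau(C)\leq\sum(\tau_p+1)^2<d(d-2)$. Suppose that $ER(f)_{d-1}\neq 0$, and take $Z$, $\Gamma$ and $k$ as in Lemma \ref{unstable}. Then $\tau(C)\geq k(d-1-k)\geq d-2$, which settles (i).

In case (ii), $C$ and $\Gamma$ have no common component. Let $s\geq 1$ be the number of points in the support of $Z$, and let $z_p\leq\tau_p$ be the length of $Z$ at such a point $p$. We claim that
\begin{equation}\label{local}
(C\cdot\Gamma)_p\geq z_p+1.
\end{equation}
Let $\varphi$ and $\beta$ be equations of $C$ and $\Gamma$ in local coordinates $u,v$ at $p$. The ideal of $Z$ contains $\varphi$, $\beta$, $\varphi_u$ and $\varphi_v$. If \eqref{local} failed, we would have $\varphi_u,\varphi_v\in(\varphi,\beta)$. By the chain rule, the restriction of $\varphi$ to a parametrized branch of $\Gamma$ would then divide its own derivative. This is impossible for a nonzero power series without constant term, and the claim follows.

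Put $I=\sum_{p\in Z}(z_p+1)=\deg Z+s$ and $\delta=k(k+1)-s$. By \eqref{local} and B\'ezout's theorem,
\[
kd\geq I\geq k(d-1-k)+s=kd-\delta>0.
\]
In particular $\delta\geq 0$. Since $2k+1<d$, we obtain
\[
I(I+d)\geq(kd-\delta)\bigl((k+1)d-\delta\bigr)\geq k(k+1)d^2-\delta d^2=sd^2 .
\]
In other words $I^2\geq d(sd-I)$. All the numbers $d-1-z_p$ are positive, and their sum is $sd-I$. So the Cauchy-Schwarz inequality yields
\[
\sum_{p\in\operatorname{Sing}C}\frac{(\tau_p+1)^2}{d-1-\tau_p}\ \geq\ \sum_{p\in Z}\frac{(z_p+1)^2}{d-1-z_p}\ \geq\ \frac{I^2}{sd-I}\ \geq\ d,
\]
contradicting \eqref{bound}.
\end{proof}

\begin{cor}\label{cusps}
Let $C$ be a singular irreducible curve of degree $d\geq 4$ whose singularities are $n$ nodes and $\kappa$ ordinary cusps. Then $C$ is Torelli if
\[
\frac{4n}{d-2}+\frac{9\kappa}{d-3}<d,
\]
and in particular if $4n+9\kappa<d(d-3)$.
\end{cor}

\begin{ex}
(i) In degree $30$, the bound $\tau(C)\leq(d-2)/2$ of \cite{D2} allows $14$ nodes or $7$ cusps. Corollary \ref{cusps} allows $209$ nodes or $89$ cusps.

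(ii) Without restrictions on the singularities, the bound for $\tau(C)$ has to be linear in $d$. Indeed, the curves $\lambda z^d+x^2(x^{d-2}+y^{d-2})=0$, for $\lambda\neq 0$, have $\tau=d-1$ and share their Jacobian ideal, so they are not Torelli. Hence the bound in Theorem \ref{general} (i) is within one of the best possible.
\end{ex}

\section{Irreducible nodal curves which are not Torelli}

Both families in this section are built from Chebyshev polynomials, a classical source of curves with many nodes, see for instance \cite{DSt}.

Let $d=2m$ with $m\geq 2$. Let $T(x,z)$ be the form of degree $m$ with $T(1,\cos\theta)=\cos m\theta$. Its derivative $T_z$ is a reduced equation for the union of the lines
\[
L_j:\ z=\cos(j\pi/m)\,x,\qquad 1\leq j\leq m-1.
\]
On $L_j$ one has $T=(-1)^jx^m$ and, by Euler's formula, $T_x=(-1)^jmx^{m-1}$. Moreover $m^2(T^2-x^{2m})=(z^2-x^2)T_z^2$.

\begin{thm}\label{sharp}
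For $t=(t_1:t_2:t_3)$ with $t_1+t_2+t_3=0$ and $t_1t_2t_3\neq 0$, consider the curve
\[
C_t:\ f=\frac{x^{2m}}{t_1}+\frac{y^{2m}}{t_2}+\frac{(y^m+T)^2}{t_3}=0 .
\]

\noindent (i) $C_t$ is an irreducible nodal curve with $m(m-1)=d(d-2)/4$ nodes.

\medskip

\noindent (ii) The curves $C_t$ are pairwise distinct, and the bundles $T\langle C_t\rangle$ are all isomorphic.

\medskip

\noindent Hence the bound in Theorem \ref{main} is optimal for every even $d\geq 4$.
\end{thm}

\begin{proof}
Set $p_1=x^m$, $p_2=y^m$ and $p_3=y^m+T$, so that $f=\sum p_i^2/t_i$.

(i) At a singular point $f_z=2p_3T_z/t_3$ vanishes. If $p_3=0$ there, then $f_x=f_y=0$ forces $x=y=0$, whereas $p_3(0,0,1)\neq 0$. So all the singular points lie on the lines $L_j$. Using $t_1+t_2+t_3=0$, one checks that
\begin{equation}\label{square}
-t_1t_2t_3\,f=(t_1y^m-t_2T)^2+t_2t_3\,(T^2-x^{2m}).
\end{equation}
Thus $C_t$ meets $L_j$ in the $m$ points given by $t_1y^m=(-1)^jt_2x^m$. At each of them $xy\neq 0$ and $z^2\neq x^2$, and in the chart $x=1$ the functions $t_1y^m-t_2T$ and $T_z$ are local coordinates. The second term in \eqref{square} is a unit times $T_z^2$, so these $m(m-1)$ points are nodes.

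Now put $x=1$ and $z=(s+s^{-1})/2$, so that $T=(s^m+s^{-m})/2$. The right hand side of \eqref{square} becomes
\[
(t_1y^m-\lambda s^m-\lambda's^{-m})\,(t_1y^m-\lambda's^m-\lambda s^{-m}),
\]
where $\lambda+\lambda'=t_2$ and $4\lambda\lambda'=-t_1t_2\neq 0$. The two factors are exchanged by $s\mapsto s^{-1}$. Each is irreducible by Eisenstein's criterion, since $\lambda s^m+\lambda's^{-m}$ has a simple zero. So the affine part of $C_t$ is the image of an irreducible curve. As $x$ does not divide $f$, the curve $C_t$ is irreducible.

(ii) The curves are distinct because $p_1^2,p_2^2,p_3^2$ are linearly independent. Consider the injective homomorphism of $S$-modules
\[
S^3\to S^3,\qquad\rho\mapsto(w_1,w_2,w_3),\quad w_i=\frac{\rho\cdot\nabla p_i}{t_i},
\]
which is homogeneous of degree $m-1$. For $\rho=(a,b,c)$ we have
\[
t_1w_1=mx^{m-1}a,\qquad t_2w_2=my^{m-1}b,\qquad t_3w_3=t_2w_2+aT_x+cT_z.
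\]
Hence the image of $AR(f)$ is defined by the conditions
\begin{equation}\label{cond1}
p_1w_1+p_2w_2+p_3w_3=0,\qquad x^{m-1}\mid w_1,\qquad y^{m-1}\mid w_2,
\end{equation}
together with
\begin{equation}\label{cond2}
t_3w_3=t_2w_2+(-1)^jt_1w_1\quad\text{on }L_j,\qquad 1\leq j\leq m-1.
\end{equation}
Let $A_j$ and $B_j$ be the restrictions to $L_j$ of $(-1)^jw_1+w_3$ and $w_2+w_3$. On $L_j$, the first condition in \eqref{cond1} and condition \eqref{cond2} read respectively
\[
(-1)^jx^mA_j+y^mB_j=0\qquad\text{and}\qquad t_1A_j+t_2B_j=0 .
\]
The determinant of this system does not vanish identically on $L_j$. So, in the presence of \eqref{cond1}, condition \eqref{cond2} is equivalent to $A_j=B_j=0$ for all $j$. The image of $AR(f)$ is therefore independent of $t$.
\end{proof}

\begin{rk}
(i) The curves $C_t$ are the inverse images under $(p_1:p_2:p_3)$ of the smooth conics tangent to four fixed lines. Such families of conics also occur in Angelini's description \cite{An} of the pairs of conics with isomorphic logarithmic bundles.

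(ii) For $m\geq 3$ the bundle does not even determine the curve up to projective equivalence. Indeed, the $L_j$ are the only lines through $m$ nodes, so an equivalence between $C_t$ and $C_{t'}$ fixes their common point $(0:1:0)$. As $f$ has no term in $y^{2m-1}$, the equivalence rescales $y$ and acts by a linear substitution $\sigma$ on $x,z$. Write $f=c_2y^{2m}+c_1y^m+c_0$ with $c_i\in\C[x,z]$. Then $\sigma$ carries the rational function
\[
\frac{c_0c_2}{c_1^2}=-\frac{t_1}{4t_2}-\frac{t_3}{4t_2}\cdot\frac{x^{2m}}{T^2}
\]
on $\PP^1$ to the corresponding function for $t'$. In particular $\sigma$ permutes the $m\geq 3$ zeros of $T$. For a given $t$, this leaves finitely many choices for $\sigma\in PGL_2(\C)$, and hence for $t'$.
\end{rk}

Our second family exists in all degrees. For $d\geq 4$ put $k=d-2$, and define forms $P\in S_k$ and $E\in S_{k-1}$ by
\[
P=u^k+v^k,\qquad E=\frac{u^k-v^k}{u-v},\qquad\text{where }u+v=z,\ \ uv=xy.
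\]
They are polynomials in $z$ and $xy$, monic in $z$, and they satisfy
\begin{equation}\label{dickson}
P_z=kE,\qquad P^2-4(xy)^k=(z^2-4xy)E^2.
\end{equation}
Moreover $E=\prod_{j=1}^{k-1}\bigl(z-2\cos(j\pi/k)\sqrt{xy}\bigr)$. Hence $xyE$ is reduced, and at a point with $E=0$ and $xy\neq 0$ one has $E_z\neq 0$ and $z^2\neq 4xy$.

\begin{thm}\label{rational}
For $d\geq 4$ and $\lambda\in\C^*$, consider the curve
\[
D_\lambda:\ f=\lambda x^d+\lambda^{-1}y^d-xyP=0 .
\]

\noindent (i) $D_\lambda$ is an irreducible nodal curve with $\binom{d-1}{2}$ nodes.

\medskip

\noindent (ii) The curves $D_\lambda$ are pairwise distinct, and the bundles $T\langle D_\lambda\rangle$ are all isomorphic.
\end{thm}

\begin{proof}
Put $h=xyP$, and note that $xh_x=yh_y$ and $f_z=-k\,xyE$.

(i) The singular points lie on $xyE=0$. The only point of $D_\lambda$ with $xy=0$ is $o=(0:0:1)$, and it is a node with tangent lines $x=0$ and $y=0$. By \eqref{dickson},
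\[
4\lambda x^df=A^2-x^2y^2(z^2-4xy)E^2,\qquad\text{where }A=2\lambda x^d-h .
\]
Let $q$ be a point of $D_\lambda$ with $E=0$. Then $q\neq o$, so $xy\neq 0$ and $A=0$ at $q$. The vector field $x\partial_x-y\partial_y$ kills $E$ and sends $A$ to $2d\lambda x^d$. Since also $E_z(q)\neq 0$, the curves $A=0$ and $E=0$ are smooth and transverse at $q$. Hence $q$ is a node of $D_\lambda$, at which $D_\lambda$ meets the curve $E=0$ with multiplicity two. By B\'ezout's theorem, the total number of nodes is $1+d(d-3)/2=\binom{d-1}{2}$.

Every component of $D_\lambda$ passes through $o$. If $D_\lambda$ were reducible, it would have two components, each containing one branch at $o$. Each would meet one of the lines $x=0$, $y=0$ only at $o$ and transversally, so both would be lines. This contradicts $d\geq 4$.

(ii) The coefficient of $xyz^{d-2}$ in $f$ is $-1$, so the curves are distinct. The map $(a,b,c)\mapsto(\lambda a,b)$ identifies $AR(f)$ with the module of pairs in $S^2$ which are orthogonal to the vector
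\begin{equation}\label{vector}
(f_x,\lambda f_y)=\lambda\,(d\,x^{d-1},\,-h_y)+(-h_x,\,d\,y^{d-1})
\end{equation}
along every component $\Gamma$ of the reduced curve $xyE=0$. The two vectors on the right do not depend on $\lambda$, and their determinant is
\[
\Delta=d^2(xy)^{d-1}-h_xh_y .
\]
Clearly $xy$ divides $\Delta$. On $E=0$ we have $h_z=0$, so Euler's formula gives $2h_x=d\,yP$ and $2h_y=d\,xP$. By \eqref{dickson}, $\Delta$ vanishes there as well. Thus the two vectors are proportional along each $\Gamma$. The vector \eqref{vector} is not identically zero on $\Gamma$, because $D_\lambda$ has finitely many singular points. So its direction along $\Gamma$ is independent of $\lambda$, and the same is true of our module of pairs.
\end{proof}

\begin{ex}
For $d=4$ the curve $D_1$ is the lemniscate $(x^2+y^2)^2=xyz^2$, and the curves $C_t$ are binodal. So every quartic whose only singularity is one node is Torelli, while there are irreducible quartics with two nodes, and with three nodes, which are not.
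\end{ex}

\section{The general curve in a Severi variety}

For $d\geq 4$ and $0<n\leq\binom{d-1}{2}$, let $\V_{d,n}$ be the Severi variety of {\it irreducible} nodal curves of degree $d$ with $n$ nodes. We use the following known facts.

\medskip

\noindent (a) The cone $\widehat\V_{d,n}\subset S_d\setminus\{0\}$ over $\V_{d,n}$ is smooth, with tangent space $\wJ_{f,d}$ at $f$. Any subset of the nodes can be smoothed while keeping the others. See \cite[Section 4.7]{Se}.

\noindent (b) $\V_{d,n}$ is irreducible, by Harris' theorem \cite{Ha}.

\noindent (c) For an irreducible nodal curve $H^1(\J_f(d-3))=0$. For a nodal curve with $r$ components $\dim AR(f)_{d-2}=r-1$. See \cite[Section 2]{DS}.

\medskip

By (c), a nodal curve having the same bundle as a member of $\V_{d,n}$ belongs itself to $\V_{d,n}$.

\begin{thm}\label{generic}
Let $C$ be a general member of $\V_{d,n}$.

\medskip

\noindent (i) If $n\leq\binom{d-2}{2}$, then $C$ is Torelli.

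\medskip

\noindent (ii) If $d\geq 12$, then, for any $n$, no nodal curve $D\neq C$ satisfies $T\langle D\rangle\cong T\langle C\rangle$. In other words, the map $C\mapsto[T\langle C\rangle]$ is generically injective on $\V_{d,n}$.
\end{thm}

The conclusion of (ii) is weaker than Definition \ref{deftor}, since $D$ is assumed to be nodal. When $n>\binom{d-2}{2}=\dim S_{d-4}$, formula \eqref{defect} shows that Theorem \ref{criterion} never applies. We study instead curves on the threefold
\[
X_f=\{(u,v)\in\PP^2\times\PP^2\ :\ v\cdot\nabla f(u)=0\}.
\]
Call a morphism $\Phi=(\nu,\mu):Y\to X_f$ from a smooth connected projective curve {\it admissible} if
\begin{itemize}
\item $\nu$ is an immersion, $\deg\nu^*\OO(1)=d$ and $\nu(Y)\not\subset C$;
\item $\deg\mu^*\OO(1)\leq d$.
\end{itemize}

\begin{lem}\label{curve}
If $C:f=0$ and $D:g=0$ are distinct members of $\V_{d,n}$ with isomorphic bundles, then the normalization $\nu:Y\to D$ is the first component of an admissible morphism to $X_f$.
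\end{lem}

\begin{proof}
Regard $\nu$ as a triple of sections of $L=\nu^*\OO(1)$. For $\rho\in AR(g)_{d-1}$, both $\nu$ and $\rho(\nu)$ are orthogonal to $\nabla g(\nu)$. Hence
\[
\nu\times\rho(\nu)=w_\rho\,\nabla g(\nu)
\]
for a rational section $w_\rho$ of $L$. At a point over a node $p$, the vector $\nabla g(\nu)$ has a simple zero. The left hand side vanishes there too, because differentiating $\rho\cdot\nabla g=0$ gives $\rho(p)\in\ker H_g(p)=\C p$. So $w_\rho\in H^0(L)$.

If $w_\rho=0$, then $\bx\times\rho=g\,c$ for a constant vector $c$. This vector is orthogonal to $\bx$, hence zero. Then $\rho$ is a multiple of $\bx$, and Euler's formula gives $\rho=0$.

Let $e_1,e_2,e_3$ be the standard basis of $\C^3$, and let $\rho_i$ be the image of $e_i\times\nabla f$ under a graded isomorphism $AR(f)\to AR(g)$. From $\sum f_i\,e_i\times\nabla f=0$ we get $\sum f_i\rho_i=0$, and so $\sum f_i(\nu)\,w_{\rho_i}=0$. We may therefore take $\mu=(w_{\rho_1}:w_{\rho_2}:w_{\rho_3})$.
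\end{proof}

The next proof adapts the method of Clemens \cite{Cl}, Ein \cite{Ein} and Voisin \cite{Vo} for bounding the genus of curves on a general hypersurface.

\begin{prop}\label{genus}
If $2\gamma-2<d(d-10)$ and $f\in\widehat\V_{d,n}$ is general, then there is no admissible morphism from a curve of genus $\gamma$ to $X_f$.
\end{prop}

\begin{proof}
Suppose the contrary. The morphisms in question form a bounded family. So there is an \'etale map $B\to\widehat\V_{d,n}$, $b\mapsto f^b$, and a family of admissible morphisms $\Phi_b:Y_b\to X_{f^b}$ of genus $\gamma$.

The $GL_3$-orbits in $\widehat\V_{d,n}$ have dimension $9$, since $AR(f)_1=0$ by (c). Choose a smooth slice $B_0\subset B$ of codimension $9$, transverse to an orbit. Replacing $B$ by an open subset of $GL_3\times B_0$, we may assume that along the orbits $\Phi_b$ moves by the diagonal action of $GL_3$ on $\PP^2\times\PP^2$.

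Let $R_b\subset Y_b$ be the finite set of points sent to some $(p,p)$, with $p$ a node of the curve $f^b=0$. After shrinking $B$, the union of the $R_b$ is \'etale over $B$, possibly empty. We now fix $b$, drop it from the notation, and put $r=|R|$ and $d'=\deg\mu^*\OO(1)\leq d$.

\medskip

{\bf Step 1. The normal bundle.} The sheaf $N'=\Phi^*T_{\PP^2\times\PP^2}/T_Y$ is locally free, of rank $3$ and degree $3d+3d'+2\gamma-2$. For $h\in S_d$ put $F_h(u,v)=v\cdot\nabla h(u)$. The differential of $F_f$ induces a map
\[
\partial:N'\to\Phi^*\OO(d-1,1),
\]
with components $H_f(\nu)\mu$ and $\nabla f(\nu)$. It vanishes exactly on $R$. Its zeros are simple, because $\nu$ is an immersion and $C$ is nodal. So $N=\ker\partial$ is a subbundle of rank two, with
\begin{equation}\label{degN}
\deg N=\deg N'-\bigl(d(d-1)+d'-r\bigr)\leq 6d-d^2+2\gamma-2+r .
\end{equation}

The family has a characteristic map $\chi:\wJ_{f,d}\to H^0(N')$, with evaluations $\chi_t:\wJ_{f,d}\to N'_t$ for $t\in Y$. Differentiating the identity $F_{f^b}\circ\Phi_b=0$ gives
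\[
\partial\chi(h)=-F_h\circ\Phi .
\]
Fix $t\in Y$ with $u=\nu(t)\notin C$, and put $v=\mu(t)$. Then $v\neq u$ by Euler's formula, so the $GL_3$-orbit of $(u,v)$ is open and $\chi_t$ is surjective. It follows that $\chi_t$ maps
\[
M_t=\{h\in\wJ_{f,d}\ :\ F_h(u,v)=0\}
\]
onto $N_t$. Also $\chi(f)=0$, since scalar matrices act trivially on $\PP^2\times\PP^2$.

\medskip

{\bf Step 2. Generators for $M_t$.} We claim that $M_t$ is spanned by $f$ and the forms
\begin{equation}\label{gens}
\det(u,v,\bx)\,f_i(\bx),\qquad\det(u,a,\bx)\det(u,a',\bx)\,q(\bx),
\end{equation}
where $1\leq i\leq 3$, $a,a'\in\C^3$ and $q\in\wJ_{f,d-2}$. All of these lie in $M_t$. Given $h\in M_t$, we subtract a multiple of $f$ to get $h(u)=0$. Then $\nabla h(u)$ is orthogonal to $u$ and $v$. Subtracting a multiple of a form of the first type with $f_i(u)\neq 0$, we get $\nabla h(u)=0$. So $h$ is now a section of $\I_u^2\J_f(d)$. As $u\notin\Sigma_f$, the standard resolution of $\I_u^2$ yields an exact sequence
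\[
0\to\J_f(d-3)^{\oplus 2}\to\J_f(d-2)^{\oplus 3}\to\I_u^2\J_f(d)\to 0 .
\]
By (c), the last map is surjective on global sections. Hence $h$ is a sum of forms of the second type, which proves the claim.

\medskip

{\bf Step 3. Conclusion.} Substitute $(\nu,\mu)$ for $(u,v)$ in \eqref{gens}. Each expression becomes a section of $\wJ_{f,d}\otimes\mathcal A$, where $\mathcal A$ is a line bundle on $Y$ of degree $d+d'$ or $2d$. Its value $h$ at any point $t'\in Y$ satisfies $F_h(\Phi(t'))=0$. Applying $\chi$, we get sections of the bundles $N\otimes\mathcal A$. By Steps 1 and 2, their values at $t$ span $N_t$.

These sections vanish on $R$. Indeed, let $t'\in R$ with $\Phi(t')=(p,p)$. The value $h$ of an expression \eqref{gens} at $t'$ satisfies $\nabla h(p)=0$. When $f$ moves in the direction $h$, the velocity $\dot p$ of the node is determined by $H_f(p)\dot p=-\nabla h(p)$, so the node is stationary to first order. Since $t'$ deforms to a point of $R_b$, this gives $\chi_{t'}(h)=0$.

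Take two of these sections which are independent at $t$. Their exterior product is nonzero and vanishes doubly on $R$, so $\deg N+4d\geq 2r$. Together with \eqref{degN} this gives $2\gamma-2\geq d(d-10)+r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
(i) Start with an irreducible curve having $\binom{d-1}{2}$ nodes, for instance the curve $D_1$ of Theorem \ref{rational}. Since $(d-1)(d-2)>d(d-4)$, B\'ezout's theorem shows that no nonzero form of degree $d-4$ vanishes at all its nodes. As $n\leq\dim S_{d-4}$, some $n$ of these nodes impose independent conditions on $S_{d-4}$. Smoothing the others by (a), we get curves in $\V_{d,n}$ with $H^1(\J_f(d-4))=0$. This is an open condition, so by (b) it holds for the general member. We conclude by \eqref{defect} and Theorem \ref{criterion}.

(ii) By (i) we may assume that $n>\binom{d-2}{2}$. The members of $\V_{d,n}$ then have geometric genus $\gamma=\binom{d-1}{2}-n\leq d-3$. For $d\geq 12$ this gives
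\[
2\gamma-2\leq 2d-8<d(d-10),
\]
and the result follows from Lemma \ref{curve} and Proposition \ref{genus}.
\end{proof}

\begin{thebibliography}{00}

\bibitem{An} E. Angelini, Logarithmic bundles of hypersurface arrangements in $\PP^n$, arXiv:1304.5709.

\bibitem{CS} L. Chiantini, E. Sernesi, Nodal curves on surfaces of general type, Math. Ann. 307 (1997), 41--56.

\bibitem{Cl} H. Clemens, Curves on generic hypersurfaces, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 629--636.

\bibitem{D1} A. Dimca, Syzygies of Jacobian ideals and defects of linear systems, Bull. Math. Soc. Sci. Math. Roumanie 56(104) (2013), 191--203.

\bibitem{D2} A. Dimca, Jacobian syzygies, stable reflexive sheaves, and Torelli properties for projective hypersurfaces with isolated singularities, arXiv:1408.2244.

\bibitem{D3} A. Dimca, Versality, bounds of global Tjurina numbers and logarithmic vector fields along hypersurfaces with isolated singularities, arXiv:1904.00686.

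\bibitem{DS} A. Dimca, E. Sernesi, Syzygies and logarithmic vector fields along plane curves, J. \'Ec. polytech. Math. 1 (2014), 247--267. We refer to the version arXiv:1401.6838.

\bibitem{DSt} A. Dimca, G. Sticlaru, Chebyshev curves, free resolutions and rational curve arrangements, Math. Proc. Cambridge Philos. Soc. 153 (2012), 385--397.

\bibitem{DK} I. Dolgachev, M. Kapranov, Arrangements of hyperplanes and vector bundles on $\PP^n$, Duke Math. J. 71 (1993), 633--664.

\bibitem{Ein} L. Ein, Subvarieties of generic complete intersections, Invent. Math. 94 (1988), 163--169.

\bibitem{GLS} G.-M. Greuel, C. Lossen, E. Shustin, Castelnuovo function, zero-dimensional schemes and singular plane curves, J. Algebraic Geom. 9 (2000), 663--710.

\bibitem{Ha} J. Harris, On the Severi problem, Invent. Math. 84 (1986), 445--461.

\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler, {\it Vector Bundles on Complex Projective Spaces}, Progress in Math. 3, Birkh\"auser (1980).

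\bibitem{Se} E. Sernesi, {\it Deformations of Algebraic Schemes}, Grundlehren 334, Springer (2006).

\bibitem{UY} K. Ueda, M. Yoshinaga, Logarithmic vector fields along smooth divisors in projective spaces, Hokkaido Math. J. 38 (2009), 409--415.

\bibitem{Vo} C. Voisin, On a conjecture of Clemens on rational curves on hypersurfaces, J. Differential Geom. 44 (1996), 200--213.

\bibitem{W} Z. Wang, On homogeneous polynomials determined by their Jacobian ideal, arXiv:1402.3810.

\end{thebibliography}

\end{document}
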